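\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\disc}{\operatorname{disc}}

\numberwithin{equation}{section}

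\title[Relative Class Numbers of Multiquadratic Fields]{Indivisibility of Relative Class Numbers of Multiquadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

\noindent
We show that in every degree $2^{t+1}$ a positive proportion of the imaginary multiquadratic fields, ordered by discriminant, have relative class number prime to $3$, as the Cohen-Martinet heuristics predict. More generally, a set of imaginary quadratic fields which stays dense under sieving contains all imaginary quadratic subfields of a positive proportion of these fields. We give applications to Iwasawa invariants and to ranks of an elliptic curve.

\section{Introduction}
Ever since C.~F. Gau{\ss} developed the theory of genera, the even part of the class number of a quadratic field has been far better understood than its odd part. The heuristics of H. Cohen and H.~W. Lenstra \cite{CL84}, extended to higher degrees by H. Cohen and J. Martinet \cite{CM90}, say how often an odd prime $\ell$ should divide a class number. In most families of fields, however, it is not even known that $\ell$ fails to do so a positive proportion of the time. For imaginary quadratic fields and general $\ell$ one has infinitely many examples by the work of P. Hartung \cite{Har74}, which was refined by W. Kohnen and K. Ono \cite{KO99}, A. Wiles \cite{Wil15}, and others.

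The best known exception is the prime $\ell=3$. H. Davenport and H. Heilbronn \cite{DH71} proved that
\begin{gather}\label{eq:DH}
\sum_{|\disc F|\leq x}|\Cl(F)[3]|\sim 2\sum_{|\disc F|\leq x}1,
\end{gather}
where $F$ runs through the imaginary quadratic fields, so at least half of these have class number prime to $3$. J. Nakagawa and K. Horie \cite{NH88} added congruence conditions, from which D. Byeon \cite{Bye04} obtained simultaneous indivisibility for pairs $\Q(\sqrt D)$, $\Q(\sqrt{mD})$ with $m$ fixed and $D>0$. There are analogues of \eqref{eq:DH} for the quadratic extensions of a fixed number field, due to B. Datskovsky and D. Wright \cite{DW88}, and for fields whose Galois group is a $2$-group containing a transposition, due to R. Lemke Oliver, J. Wang, and M.~M. Wood \cite{LWW}. Beyond degree $2$, almost no field in these families is abelian over $\Q$.

Consider now the set $\calK_t(Y)$ of imaginary fields $K$ with Galois group $(\Z/2\Z)^{t+1}$ over $\Q$ and $|\disc K|\leq Y$. We write $K^+$ for the maximal real subfield and $h^-(K):=h(K)/h(K^+)$ for the relative class number. The Cohen-Martinet heuristics predict that $3\nmid h^-(K)$ holds with probability $\prod_{j\geq1}(1-3^{-j})^{2^t}$. This is a condition on $2^t$ imaginary quadratic fields at once, and \eqref{eq:DH} allows each of them to fail half of the time. Moreover, their discriminants are dependent modulo squares as soon as $t\geq 2$, and for typical $K$ they have so many prime factors that they lie in a set of density zero. We are not aware of a published proof that even one field with $3\nmid h^-(K)$ exists for each $t$.

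Here we prove that
\begin{gather}\label{eq:main}
\liminf_{Y\to\infty}\frac{\#\{K\in\calK_t(Y)\,:\,3\nmid h^-(K)\}}{\#\calK_t(Y)}>0\qquad\text{for every }t\geq 1,
\end{gather}
also under finitely many splitting conditions (cf. Theorem \ref{theo:class}). This is a case of a statement about arbitrary sets of discriminants which stay dense under sieving (cf. Theorem \ref{theo:cubes}). We do not obtain the predicted value of the density, nor any information on $h(K^+)$.

The imaginary quadratic subfields of $K$ form an affine cube in $\Q^\times/\Q^{\times2}$, and dense sets contain many cubes. We use this principle of E. Szemer\'edi \cite{Sze69} in the form familiar from the work of W.~T. Gowers \cite{Gow01}; P. Erd\H{o}s \cite{Erd64} had already applied such arguments to products of integers. By itself it only leads to logarithmic densities. To count fields of discriminant close to a given size, we add a smoothing argument modelled on the method of G. Hal\'asz \cite{Hal68}, which works although the functions involved are not multiplicative. The arithmetic input is the uniform version of \eqref{eq:DH} due to T. Taniguchi and F. Thorne \cite{TT13}.

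Sections \ref{sec:prelim} and \ref{sec:fields} collect the analytic and algebraic facts that we need. The counting of cubes and the smoothing argument are prepared in Section \ref{sec:tools} and combined in Section \ref{sec:general}. In Section \ref{sec:class} we deduce \eqref{eq:main}, and Section \ref{sec:Ex} contains two applications.

\section{Some Analytic Preliminaries}\label{sec:prelim}
The letter $p$ always denotes a prime, and an integer is called \emph{$z$-rough} if all its prime factors exceed $z$. We write $\Prob$ and $\E$ for probability and expectation. The Fourier transform of a finite measure $\nu$ on $\R$ is $\widehat\nu(\xi):=\int e^{-i\xi v}d\nu(v)$, and likewise for functions.

The $j$-fold divisor function satisfies
\begin{gather}\label{eq:tau}
\sum_{n\leq x}\tau_j(n)\ll_j x(\log 2x)^{j-1}\qquad(x\geq1).
\end{gather}
For large $x$ and $2\leq z\leq x^{1/2}$ we have, with absolute constants,
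\begin{gather}\label{eq:rough}
\#\{x<a\leq ex\,:\,a\text{ is $z$-rough}\}\asymp\frac{x}{\log z}.
\end{gather}
Apart from the elementary estimates for $\sum_{p\leq z}\frac{\log p}p$ and $\sum_{p\leq z}\frac1p$, we use that by the prime number theorem and partial summation
\begin{gather}\label{eq:PNT}
\sum_{y<p\leq y^2}\frac{\log p}{p^{1+i\xi}}=\int_{\log y}^{2\log y}e^{-i\xi v}dv+O(1)\qquad(y\geq2,\ |\xi|\leq1).
\end{gather}

We need the following case of the \emph{fundamental lemma} of the sieve.
\begin{lemma}[\cite{IK04}, Fundamental Lemma 6.3]\label{lem:sieve}
Let $w:\N\to[0,\infty)$ have finite support, let $M>0$, $z\geq2$, and let $\calP$ be a set of primes $p\leq z$. For squarefree $l$ composed of primes in $\calP$ define $E_l$ by
\[\sum_{l\mid a}w(a)=M\prod_{p\mid l}\frac1{p+1}+E_l.\]
Then for $\sigma\geq1$ we have, with absolute implied constants,
\[\sum_{p\nmid a\text{ for all }p\in\calP}w(a)=\left(1+O(e^{-\sigma})\right)M\prod_{p\in\calP}\frac p{p+1}+O\Big(\sum_{l\leq z^\sigma}|E_l|\Big).\]
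\end{lemma}

The next estimate is a form of a lemma of P.~X. Gallagher \cite{Gal70}.
\begin{lemma}\label{lem:Gallagher}
Let $Z$ be a real random variable which lies in any interval of length $1$ with probability at most $\beta$, and let $W$ be a complex random variable with $|W|\leq1$. Then
\[\int_{-1}^1\left|\E\big[We^{-i\xi Z}\big]\right|^2d\xi\leq7\beta.\]
\end{lemma}
\begin{proof}
The function $g(v):=\E[W\mathbf 1_{|v-Z|\leq1/2}]$ satisfies $\|g\|_\infty\leq\beta$ and $\|g\|_1\leq1$, so that $\int|\widehat g|^2\leq2\pi\beta$ by Plancherel's theorem. Now $\widehat g(\xi)=\E[We^{-i\xi Z}]\cdot\frac{\sin(\xi/2)}{\xi/2}$, and the square of the last factor exceeds $0.9$ on $[-1,1]$.
\end{proof}

\section{Multiquadratic Fields and Class Numbers}\label{sec:fields}
From now on we fix $t\geq1$ and put
\[\Omega:=\F_2^t,\qquad k:=2^{t+1}-1.\]
Let $\calU$ be the space of affine functions $\Omega\to\F_2$, which has $k+1$ elements.
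\begin{definition}
By a \emph{tuple} we mean a family $\bfm=(m_u)_{u\in\calU\setminus\{0\}}$ of positive integers. We set
\[|\bfm|:=\prod_{u\neq0}m_u,\qquad d_\omega(\bfm):=\prod_{u(\omega)=1}m_u\quad(\omega\in\Omega),\]
and let $K_\bfm$ be the field generated by all $\sqrt{-d_\omega(\bfm)}$. The tuple is \emph{regular} if $|\bfm|$ is squarefree and the $d_\omega(\bfm)$ are pairwise distinct.
\end{definition}
Since affine functions separate points, a tuple is regular if $|\bfm|$ is squarefree and no entry equals $1$.
\begin{lemma}\label{lem:param}
\begin{enumerate}[(i)]
\item If $\bfm$ is regular, then $K_\bfm$ is an imaginary multiquadratic field of degree $2^{t+1}$, its imaginary quadratic subfields are the $\Q(\sqrt{-d_\omega(\bfm)})$, and
\[|\bfm|^{2^t}\leq|\disc K_\bfm|\leq4^k|\bfm|^{2^t}.\]
\item Every imaginary multiquadratic field of degree $2^{t+1}$ arises from at least one and at most $(2^t)!$ regular tuples.
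\end{enumerate}
\end{lemma}
\begin{proof}
The fields in question correspond to the subgroups $V\leq\Q^\times/\Q^{\times2}$ of order $2^{t+1}$ which contain a negative class. Passing to the set of negative classes in $V$ identifies these subgroups with the $t$-dimensional affine subspaces consisting of negative classes.

An affine map from $\Omega$ to the negative classes has the form $\omega\mapsto-d_\omega(\bfm)$ for exactly one tuple with $|\bfm|$ squarefree. Indeed, $m_u$ has to be the product of those $p$ for which the $p$-adic valuation of the image of $\omega$ is $u(\omega)$ modulo $2$ for all $\omega$. The map is injective if and only if $\bfm$ is regular. This gives everything except the bounds for the discriminant.

A prime dividing $|\bfm|$ divides the squarefree representatives of exactly half of the classes in $V$, and any other prime divides none of them. The product of these representatives is therefore $\pm|\bfm|^{2^t}$. By the conductor-discriminant formula, $\disc K_\bfm$ is the product of the discriminants of the $k$ quadratic subfields, and the bounds follow.
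\end{proof}
Together with \eqref{eq:tau} this shows that
\begin{gather}\label{eq:total}
\#\calK_t(Y)\ll Y^{1/2^t}(\log Y)^{k-1},
\end{gather}
which is the true order of magnitude (cf. \cite{Wri89}). We also recall a standard decomposition.
\begin{lemma}\label{lem:minus}
Let $K$ be an imaginary multiquadratic field and $\ell$ an odd prime. Then $\ell\nmid h^-(K)$ if and only if $\ell\nmid h(F)$ for all imaginary quadratic fields $F\subseteq K$.
\end{lemma}
\begin{proof}
The $\ell$-class group of $K$ is the direct sum of its eigenspaces for the characters of the Galois group. Since the degree is prime to $\ell$, its invariants under a subgroup form the $\ell$-class group of the fixed field. Hence the even characters contribute the $\ell$-class group of $K^+$, and an odd character contributes that of the imaginary quadratic field which it cuts out.
\end{proof}

We close this section with the uniform version of \eqref{eq:DH}. A \emph{specification} $\Sigma$ of squarefree modulus $f$ prescribes for every $p\mid f$ whether it is split, inert, or ramified in a quadratic field. Put $c(\Sigma):=\prod_{p\mid f}c_p$, where $c_p=\frac p{2(p+1)}$ in the first two cases and $c_p=\frac1{p+1}$ in the third.
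\begin{theorem}[\cite{TT13}, Theorem 1.4; see also \cite{BTT24}]\label{theo:TT}
There is an absolute constant $C>0$ such that for $j\in\{0,1\}$, $x\geq1$, and every specification $\Sigma$ of modulus $f$
\[\sum_{F}|\Cl(F)[3]|^j=2^j\,\frac{3}{\pi^2}\,c(\Sigma)\,x+O\big(f^Cx^{5/6}\big),\]
where $F$ runs through the imaginary quadratic fields with $|\disc F|\leq x$ which satisfy $\Sigma$. The implied constant is absolute.
\end{theorem}
The case $j=0$ is elementary. For $j=1$ the cited results are sharper, as we have absorbed their secondary term into the error.

\section{Cubes and Smoothing}\label{sec:tools}
This section contains three lemmas which do not involve number fields. The first one is the well-known cube lemma (cf. \cite{Sze69,Gow01}).
\begin{lemma}\label{lem:cube}
Let $G$ be a finite $\F_2$-vector space, $B\subseteq G$, and $j\geq0$. A uniformly random affine map $\F_2^j\to G$ has its image in $B$ with probability at least $(|B|/|G|)^{2^j}$.
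\end{lemma}
\begin{proof}
Call this probability $P_j$, so that $P_0=|B|/|G|$. For a linear map $\lambda:\F_2^j\to G$ let $\beta_\lambda$ be the proportion of $g\in G$ with $g+\lambda(\F_2^j)\subseteq B$. An affine map on $\F_2^{j+1}$ is given by such a $\lambda$ and two independent base points. Thus $P_{j+1}=\E[\beta_\lambda^2]\geq(\E\beta_\lambda)^2=P_j^2$.
\end{proof}

The second lemma expresses that from two integers, seen separately, one cannot tell which prime factors they share. Let $\mu$ be a probability measure on a finite set $\calP$ of primes, and put
\[\rho(\xi):=\Big|\sum_{p\in\calP}\mu(p)p^{-i\xi}\Big|.\]
\begin{definition}
A \emph{link} is the following random triple $(p,p',q)$. With probability $\frac12$ we draw $p$ according to $\mu$ and put $p':=q:=p$; the link is then called \emph{shared}. Otherwise we draw $p$ and $p'$ independently according to $\mu$ and put $q:=pp'$.
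\end{definition}
\begin{lemma}\label{lem:link}
Let $(p_j,p_j',q_j)$, $1\leq j\leq J$, be independent links. For all $\Phi,\Phi':\calP^J\to\C$ and $\xi\in\R$ we have
\begin{align*}
&\left|\E\big[\Phi(p_1,\dots,p_J)\,\Phi'(p_1',\dots,p_J')\,(q_1\cdots q_J)^{-i\xi}\big]\right|\\
&\qquad\qquad\leq\left(\frac{3+\rho(\xi)}4\right)^{J/2}\|\Phi\|\,\|\Phi'\|,
\end{align*}
where the norms are those of $L^2(\mu^{\otimes J})$.
\end{lemma}
\begin{proof}
Let first $J=1$. Put $\varepsilon(p):=p^{-i\xi}$, $g:=\varepsilon\Phi$, and $g':=\varepsilon\Phi'$. The expectation equals
\[\frac12\int\overline\varepsilon gg'\,d\mu+\frac12\int g\,d\mu\int g'd\mu=\int(\calT g)g'\,d\mu,\]
where $\calT g:=\frac12(\overline\varepsilon g+\langle g,1\rangle)$. We have
\begin{align*}
4\|\calT g\|^2&=\|g\|^2+|\langle g,1\rangle|^2+2\operatorname{Re}\left(\langle g,\varepsilon\rangle\overline{\langle g,1\rangle}\right)\\
&\leq2\|g\|^2+|\langle g,\varepsilon\rangle|^2+|\langle g,1\rangle|^2\leq(3+\rho(\xi))\|g\|^2,
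\end{align*}
because the Gram matrix of the unit vectors $1$ and $\varepsilon$ has largest eigenvalue $1+\rho(\xi)$. This settles the case $J=1$.

In general, independence gives the same formula with $\varepsilon^{\otimes J}$ and $\calT^{\otimes J}$ in place of $\varepsilon$ and $\calT$, and $\|\calT^{\otimes J}\|=\|\calT\|^J$.
\end{proof}

The third lemma passes from long intervals to intervals of bounded length.
\begin{lemma}\label{lem:smooth}
There are absolute constants $R,c_1,c_2>0$ such that for every finite positive measure $\nu$ on $\R$, all $L\in\R$, and all $T\geq1$
\begin{align*}
\nu([L-R,L+R])\geq{}&\frac{c_1}{T}\,\nu([L-T,L+T])\\
&-c_2\int_{-1}^1\min(1,T|\xi|)\,|\widehat\nu(\xi)|\,d\xi.
\end{align*}
\end{lemma}
\begin{proof}
Choose a Schwartz function $\psi\geq0$ of integral $1$ which is positive on $[-1,1]$ and for which $\widehat\psi$ is supported in $[-1,1]$. For instance, take a multiple of $\widehat\chi^{\,2}$, where $\chi\geq0$ is an even bump function supported in $[-\frac12,\frac12]$. Put
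\[R^2:=2\int v^2\psi(v)dv,\qquad\phi(v):=\left(1-\frac{v^2}{R^2}\right)\psi(v).\]
Then $\int\phi=\frac12$, the transform $\widehat\phi$ is supported in $[-1,1]$, and $\phi\leq\|\psi\|_\infty\mathbf 1_{[-R,R]}$.

Write $\phi(v)=\frac1{2T}\psi(\frac vT)+\Delta(v)$. The function $\widehat\Delta(\xi)=\widehat\phi(\xi)-\frac12\widehat\psi(T\xi)$ is supported in $[-1,1]$ and vanishes at $0$, and hence is $O(\min(1,T|\xi|))$. Now integrate $\phi(v-L)$ against $\nu$. The first summand contributes at least $\frac1{2T}\,\nu([L-T,L+T])\min_{[-1,1]}\psi$. By Fourier inversion, the contribution of $\Delta$ is at most $\frac1{2\pi}\int|\widehat\Delta||\widehat\nu|$ in absolute value.
\end{proof}

\section{The Case of a General Set of Discriminants}\label{sec:general}
The only property of class numbers that our argument uses is the following one.
\begin{definition}\label{def:stable}
A set $A$ of squarefree positive integers is \emph{stably dense} if there are $\alpha>0$, $0<\theta\leq\frac1{10}$, and $Q\in\N$ such that
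\[\#\{x<a\leq ex\,:\,a\text{ is $z$-rough and }na\in A\}\geq\frac{\alpha x}{\log z}\]
for all sufficiently large $x$, all $z$ with $\log x\leq z\leq x^\theta$, and all squarefree $n\leq x^\theta$ which are prime to $Q$.
\end{definition}
Fix such a set, and call a tuple $\bfm$ \emph{good} if $d_\omega(\bfm)\in A$ for all $\omega\in\Omega$. We are going to find good tuples by a random construction. It depends on two parameters $J\in\N$ and $0<\delta<1$, which will be chosen at the end. Throughout, $X$ is sufficiently large in terms of $A$, $t$, $J$, and $\delta$, and we put
\begin{gather}\label{eq:param}
L:=\log X,\quad\log y:=\frac{\theta L}{3(2J+1)},\quad T:=\delta\log y,\quad\log z:=\frac T{8(k+1)}.
\end{gather}
Thus $z<y$ are fixed powers of $X$. We make the following independent choices.
\begin{enumerate}[(a)]
\item Each prime $p\leq z$ with $p\nmid Q$ is independently declared \emph{active} with probability $\frac{k+1}{p+k}$, and $N$ denotes the product of the active primes. Every active prime receives an independent uniformly random label $u_p\in\calU$. For $u\neq0$ let $s_u$ be the product of the primes with label $u$. This defines a tuple $\bfs$.
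\item We draw $J$ independent links $(p_j,p_j',q_j)$, where $\calP$ is the set of primes in $(y,y^2]$ and $\mu(p)$ is proportional to $\frac{\log p}p$. Let $r$, $r'$, and $q$ be the products of the $p_j$, the $p_j'$, and the $q_j$ respectively. Let $r_0$ be the product of the $p_j$ over the shared links, so that $q=rr'/r_0$.
\item We draw an integer $b\in[\frac L3,\frac{2L}3]$ uniformly, and then a $z$-rough integer $a\in(e^b,e^{b+1}]$ uniformly. Let $(b',a')$ be an independent copy of $(b,a)$.
\end{enumerate}
Let $u_*\in\calU$ be the last coordinate function on $\Omega$, and $1\in\calU$ the constant function. Our random tuple $\bfm$ is given by
\[m_1:=s_1r_0,\qquad m_{1+u_*}:=s_{1+u_*}\frac{ra}{r_0},\qquad m_{u_*}:=s_{u_*}\frac{r'a'}{r_0},\]
and $m_u:=s_u$ for all other $u$. Then
\begin{gather}\label{eq:dm}
|\bfm|=|\bfs|\,q\,aa',\qquad d_\omega(\bfm)=\begin{cases}d_\omega(\bfs)\,ra&\text{if }u_*(\omega)=0,\\ d_\omega(\bfs)\,r'a'&\text{if }u_*(\omega)=1.\end{cases}
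\end{gather}
We first check that no tuple is drawn too often.
\begin{lemma}\label{lem:point}
For every tuple $\bfn$ with $|\bfn|\leq X^2$ we have
\[\Prob(\bfm=\bfn)\ll\frac1{|\bfn|\,L^k},\]
where the implied constant depends only on $A$, $t$, $J$, and $\delta$.
\end{lemma}
\begin{proof}
If $\bfm=\bfn$, then $s_u$ is the part of $n_u$ composed of primes $p\leq z$, so $\bfs$ is determined. Since $|\bfn|$ has at most $2L/\log y=O(1)$ prime factors above $y$, there are $O(1)$ possibilities for the links. Each of them determines $a$ and $a'$.

In (a), a prime receives a given label $u\neq0$ with probability $\frac1{p+k}$, and it does not divide $|\bfs|$ with probability $\frac p{p+k}$. A possible value of $\bfs$ therefore has probability
\[\frac1{|\bfs|}\prod_{p\leq z,\ p\nmid Q}\left(1+\frac kp\right)^{-1}\ll\frac1{|\bfs|\,L^k}.\]
By \eqref{eq:PNT} we have $\mu(p)\ll\frac1p$, so given links occur with probability $O(\frac1q)$. By \eqref{eq:rough}, given values of $a$ and $a'$ occur with probability $O(\frac1{aa'})$. The claim now follows from \eqref{eq:dm}.
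\end{proof}

Define a positive measure $\nu$ on $\R$ by
\[\nu(I):=\Prob\big(\bfm\text{ is good and }\log|\bfm|\in I\big).\]
The next two propositions estimate the two terms in Lemma \ref{lem:smooth}. It is essential that their constants do not depend on $J$ and $\delta$.
\begin{proposition}\label{prop:long}
There is a constant $c_3>0$, depending only on $\alpha$ and $t$, such that
\[\nu([L-T,L+T])\geq c_3\frac TL.\]
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the event that $r$ and $r'$ are squarefree and
\[\log N\leq\frac T2,\qquad|b+b'+\log q-L|\leq\frac T4.\]
We have
\[\E\log N\leq(k+1)\sum_{p\leq z}\frac{\log p}p\leq2(k+1)\log z=\frac T4,\]
so the first inequality holds with probability at least $\frac12$. The numbers $r$ and $r'$ are squarefree with probability $1-o(1)$.

For the second inequality, note that $\log q\leq4J\log y\leq\frac L{15}$ and $T\leq\frac L{90}$. Whatever the links are, for each $b\in[\frac{2L}5,\frac L2]$ it confines $b'$ to an interval of length $\frac T2$ which is contained in $[\frac L3,\frac{2L}3]$. Hence $\Prob(\mathcal E)\gg T/L$ with an absolute constant. Since $|\bfs|$ divides $N$, we see from \eqref{eq:dm} that on $\mathcal E$
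\[\big|\log|\bfm|-L\big|\leq\frac T2+\frac T4+2\leq T.\]

Now condition on $N$, on the links, and on $b,b'$, in such a way that $\mathcal E$ holds. It suffices to bound the conditional probability that $\bfm$ is good from below in terms of $\alpha$ and $t$. What remains random are the labels, $a$, and $a'$, and these are independent.

For every $n\mid N$ the number $nr$ is squarefree and prime to $Q$, and $nr\leq y^{2J+1}\leq e^{b\theta}$. Moreover $b\leq z\leq e^{b\theta}$. The same holds for $r'$ and $b'$. So Definition \ref{def:stable} and \eqref{eq:rough} give
\begin{gather}\label{eq:onevertex}
\Prob(nra\in A)\geq c_0\alpha,\qquad\Prob(nr'a'\in A)\geq c_0\alpha\qquad\text{for all }n\mid N,
\end{gather}
with an absolute constant $c_0>0$.

The divisors of $N$ form an $\F_2$-vector space $G$ under multiplication modulo squares, which we denote by $\oplus$. The map
\[\omega\mapsto d_\omega(\bfs)=\prod_{p\mid N,\ u_p(\omega)=1}p\]
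is a uniformly random affine map $\Omega\to G$. It is determined by its restriction $\gamma$ to the hyperplane $\{u_*=0\}\cong\F_2^{t-1}$ and by its increment $h\in G$ in the last coordinate. Here $\gamma$ and $h$ are independent and uniform. By \eqref{eq:dm}, the tuple $\bfm$ is good exactly when the image of $\gamma$ lies in
\[B:=\{n\in G\,:\,nra\in A\text{ and }(n\oplus h)r'a'\in A\}.\]
The set $B$ depends only on $h$, $a$, and $a'$. By \eqref{eq:onevertex} and the independence of $a$ and $a'$, its expected density in $G$ is at least $(c_0\alpha)^2$. By Lemma \ref{lem:cube} and Jensen's inequality, $\bfm$ is thus good with conditional probability at least
\[\E\left[\left(\frac{|B|}{|G|}\right)^{2^{t-1}}\right]\geq\left(\E\,\frac{|B|}{|G|}\right)^{2^{t-1}}\geq(c_0\alpha)^{2^t}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:Fourier}
We have
\[\int_{-1}^1\min(1,T|\xi|)\,|\widehat\nu(\xi)|\,d\xi\leq\frac{49}L\max\left(8\delta,\left(\tfrac78\right)^{J/2}\right).\]
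\end{proposition}
\begin{proof}
The measure $\nu$ is an average of the measures $\nu_\bfs$ obtained by conditioning on $\bfs$, so it suffices to prove the bound for each of these. For fixed $\bfs$, equation \eqref{eq:dm} shows that the indicator of the event that $\bfm$ is good has the form $g(ra)g'(r'a')$ with functions $g,g':\N\to\{0,1\}$. Put
\[\Phi_\xi(p_1,\dots,p_J):=\E_a\big[g(p_1\cdots p_J\,a)\,a^{-i\xi}\big],\]
and define $\Phi'_\xi$ in the same way using $g'$. Then
\[\widehat{\nu_\bfs}(\xi)=|\bfs|^{-i\xi}\,\E\big[\Phi_\xi(p_1,\dots,p_J)\,\Phi'_\xi(p_1',\dots,p_J')\,q^{-i\xi}\big],\]
and Lemma \ref{lem:link} yields
\[|\widehat{\nu_\bfs}(\xi)|\leq\left(\frac{3+\rho(\xi)}4\right)^{J/2}\|\Phi_\xi\|\,\|\Phi'_\xi\|.\]

An interval of length $1$ meets at most two of the intervals $(b,b+1]$, so it contains $\log a$ with probability at most $7/L$. We apply Lemma \ref{lem:Gallagher} for each value of $(p_1,\dots,p_J)$ and average, which gives $\int_{-1}^1\|\Phi_\xi\|^2d\xi\leq49/L$. The same is true for $\Phi_\xi'$, and hence
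\[\int_{-1}^1\|\Phi_\xi\|\,\|\Phi'_\xi\|\,d\xi\leq\frac{49}L.\]

It remains to bound $\min(1,T|\xi|)\big(\frac{3+\rho(\xi)}4\big)^{J/2}$ on $[-1,1]$. Both factors are at most $1$. If $|\xi|\leq8/\log y$, then the first one is at most $8\delta$. Otherwise \eqref{eq:PNT} gives
\[\rho(\xi)\leq\frac{2/|\xi|+O(1)}{\log y+O(1)}\leq\frac12,\]
so that the second one is at most $(\frac78)^{J/2}$.
\end{proof}

This leads to our first main result.
\begin{theorem}\label{theo:cubes}
Let $A$ be stably dense and $t\geq1$. For all sufficiently large $Y$, the number of fields $K\in\calK_t(Y)$ all of whose imaginary quadratic subfields have the form $\Q(\sqrt{-d})$ with $d\in A$ is
\[\gg_{A,t}Y^{1/2^t}(\log Y)^{2^{t+1}-2}.\]
In particular, these fields have positive lower density among all imaginary multiquadratic fields of degree $2^{t+1}$, ordered by discriminant.
\end{theorem}
\begin{proof}
Since $c_1,c_2,c_3$ do not depend on $J$ and $\delta$, we can fix these parameters so that
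\[49\,c_2\max\left(8\delta,\left(\tfrac78\right)^{J/2}\right)\leq\frac{c_1c_3}2.\]
Lemma \ref{lem:smooth} and Propositions \ref{prop:long} and \ref{prop:Fourier} then give
\[\nu([L-R,L+R])\geq\frac{c_1c_3}{2L}\]
for all large $X$. By Lemma \ref{lem:point}, there are therefore $\gg XL^{k-1}$ good tuples $\bfn$ with $e^{-R}X\leq|\bfn|\leq e^RX$ which occur as values of $\bfm$.

We discard those which are not regular. By \eqref{eq:tau}, only $O(XL^{k-2})$ of them have an entry equal to $1$. If $|\bfn|$ is not squarefree, then it is divisible by $p^2$ for some $p>z$, because $|\bfs|$ is squarefree. The number of such tuples is at most
\[\sum_{p>z}\tau_k(p^2)\sum_{n\leq e^RX/p^2}\tau_k(n)\ll\frac{XL^{k-1}}z.\]
Hence $\gg XL^{k-1}$ good regular tuples remain.

By Lemma \ref{lem:param} they give $\gg XL^{k-1}$ distinct fields of the required kind, each with $|\disc K|\leq4^k(e^RX)^{2^t}$. Choosing $X$ so that this bound equals $Y$ proves the first assertion. The second one follows from \eqref{eq:total}.
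\end{proof}

\section{Relative Class Numbers}\label{sec:class}
It remains to verify Definition \ref{def:stable} for class numbers prime to $3$. The idea of combining the Davenport-Heilbronn theorem with a sieve goes back to K. Belabas and \'E. Fouvry \cite{Bel96,BF99}.
\begin{proposition}\label{prop:stable}
Let $S_+$ and $S_-$ be disjoint finite sets of primes with $2\in S_+\cup S_-$. Let $A$ be the set of squarefree $d\in\N$ such that the class number of $\Q(\sqrt{-d})$ is prime to $3$, the primes in $S_+$ split in this field, and the primes in $S_-$ are inert. Then $A$ is stably dense.
\end{proposition}
\begin{proof}
Let $Q$ be the product of the primes in $S_+\cup S_-$, and let $\Sigma$ be the given specification of modulus $Q$. As $2$ is unramified, a field $\Q(\sqrt{-d})$ satisfying $\Sigma$ has discriminant $-d$. With $C$ as in Theorem \ref{theo:TT}, put $\kappa:=\frac1{24(C+1)}$. Let $0<\theta\leq\kappa$, and let $x,z,n$ be as in Definition \ref{def:stable}.

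For $j\in\{0,1\}$ set
\[w_j(a):=|\Cl(\Q(\sqrt{-na}))[3]|^j\]
if $x<a\leq ex$, the number $na$ is squarefree, and $\Q(\sqrt{-na})$ satisfies $\Sigma$. Otherwise set $w_j(a):=0$. These weights are supported on integers prime to $nQ$. For squarefree $l$ prime to $nQ$ we apply Theorem \ref{theo:TT} with the additional requirement that all $p\mid nl$ ramify. This gives
\[\sum_{l\mid a}w_j(a)=2^jM\prod_{p\mid l}\frac1{p+1}+O\big((Qnl)^C(nx)^{5/6}\big),\]
where
\[M:=\frac{3(e-1)}{\pi^2}\,c(\Sigma)\,x\prod_{p\mid n}\frac p{p+1}.\]
The error terms for $l\leq x^\kappa$ add up to $O_Q(n^{C+1}x^{5/6+(C+1)\kappa})=O_Q(x^{11/12})$.

Let $W_j$ be the sum of $w_j(a)$ over all $z$-rough $a$. We apply Lemma \ref{lem:sieve} to the primes $p\leq z$ not dividing $nQ$, with $z^\sigma=x^\kappa$. Since $\sigma\geq\kappa/\theta$, we obtain
\[W_j=2^jMV\big(1+O(e^{-\kappa/\theta})\big)+O_Q(x^{11/12}),\qquad V:=\prod_{p\leq z,\ p\nmid nQ}\frac p{p+1}.\]
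The number $n$ has at most $\frac12\log x\leq\frac z2$ prime factors, so the product of $\frac p{p+1}$ over those exceeding $z$ is at least $\frac12$. Therefore $MV\gg_Qx/\log z$.

Finally, $\frac12(3-|\Cl(F)[3]|)$ equals $1$ if $3\nmid h(F)$ and is at most $0$ otherwise. The number of $z$-rough $a\in(x,ex]$ with $na\in A$ is thus at least
\[\frac{3W_0-W_1}2\geq\frac{MV}4\gg_Q\frac x{\log z},\]
provided that $\theta$ is a sufficiently small absolute constant and $x$ is large.
\end{proof}

We arrive at our second main result.
\begin{theorem}\label{theo:class}
Let $t\geq1$, and let $S_+$ and $S_-$ be disjoint finite sets of primes. There is a constant $c>0$ such that, for all sufficiently large $Y$, at least $c\cdot\#\calK_t(Y)$ fields $K\in\calK_t(Y)$ have the following properties.
\begin{enumerate}[(i)]
\item The relative class number $h^-(K)$ is prime to $3$.
\item In every imaginary quadratic subfield of $K$, the primes in $S_+$ are split and the primes in $S_-$ are inert.
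\end{enumerate}
\end{theorem}
\begin{proof}
If neither set contains $2$, we add it to $S_+$. Now apply Theorem \ref{theo:cubes} to the set from Proposition \ref{prop:stable} and use Lemma \ref{lem:minus}.
\end{proof}
\begin{remark}
\begin{enumerate}[(i)]
\item The prime $3$ enters only through Proposition \ref{prop:stable}. Its analogue for another odd prime $\ell$ would give Theorem \ref{theo:class} for $\ell$.
\item Our method does not reach $h(K^+)$. The real quadratic subfields correspond to the non-trivial elements of a subgroup rather than to a coset, and here the parity problem of sieve theory intervenes. For instance, the three squarefree radicands of a real biquadratic field cannot all have an odd number of prime factors.
\end{enumerate}
\end{remark}

\section{Examples}\label{sec:Ex}
In both examples, a positive proportion means positive lower density with respect to the discriminant.

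\subsection{Iwasawa Invariants}
For a number field $F$, let $F_n$ be the $n$th layer of its cyclotomic $\Z_3$-extension. K. Iwasawa \cite{Iwa56} proved that if $3\nmid h(F)$ and $F$ has only one prime above $3$, then $3\nmid h(F_n)$ for all $n$.
\begin{corollary}\label{cor:Iwasawa}
For every $t\geq1$, a positive proportion of the imaginary multiquadratic fields $K$ of degree $2^{t+1}$ satisfy $3\nmid h^-(K_n)$ for all $n\geq0$. In particular, $\lambda_3^-(K)=0$ for these fields.
\end{corollary}
\begin{proof}
Take $K$ as in Theorem \ref{theo:class} with $S_-=\{3\}$. By Lemma \ref{lem:minus} and Iwasawa's theorem, $3\nmid h(F_n)$ for every imaginary quadratic $F\subseteq K$. The Galois group of $K_n/\Q_n$ is that of $K/\Q$. As in the proof of Lemma \ref{lem:minus}, the eigenspace of an odd character in the $3$-class group of $K_n$ embeds into the $3$-class group of the corresponding field $F_n$, so it is trivial.
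\end{proof}
R. Greenberg \cite{Gre16} conjectured that for every odd prime $p$ there are $p$-rational multiquadratic fields of arbitrarily large degree. By Sections 3 and 4 of \cite{Gre16}, this asks that all quadratic subfields be $p$-rational, and an imaginary quadratic field is $3$-rational if $3$ divides neither its discriminant nor its class number. The fields in the proof above therefore meet Greenberg's condition for $p=3$ at all their imaginary quadratic subfields. We do not settle the condition at the real ones.

\subsection{Elliptic Curves}
Let $E$ be the elliptic curve $X_0(19)$. Its twisted central values are tied to class numbers by a well-known Eisenstein congruence (cf. \cite{Gro87,Vat99}), which we recall in the proof below.
\begin{corollary}
For every $t\geq1$, a positive proportion of the imaginary multiquadratic fields $K$ of degree $2^{t+1}$ have the property that $L(E/K,s)/L(E/K^+,s)$ does not vanish at $s=1$ and that $E(K)$ and $E(K^+)$ have the same rank.
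\end{corollary}
\begin{proof}
Take $K$ as in Theorem \ref{theo:class} with $S_-=\{19\}$, and let $F\subseteq K$ be imaginary quadratic. Since $19$ is inert in $F$, the ring of integers of $F$ embeds into a maximal order of the definite quaternion algebra of discriminant $19$. This order has two ideal classes, of weights $1$ and $2$. The function $\varphi$ with the respective values $1$ and $-2$ is orthogonal to the constants, so it is the eigenform corresponding to $E$.

As $\varphi\equiv1\pmod3$, its sum over the images of the ideal classes of $F$ is congruent to $h(F)$ modulo $3$, and hence is not zero. By J.-L. Waldspurger's theorem \cite{Wal85}, the non-vanishing of this toric period implies $L(E/F,1)\neq0$. So the twist $E^F$ satisfies $L(E^F,1)\neq0$, and $E^F(\Q)$ is finite by the work of V.~A. Kolyvagin \cite{Kol88} (see also \cite[Corollary 14.3]{Kat04}).

The quotient of $L$-functions in the statement is the product of the $L(E^F,s)$ over all these $F$, and the difference of the ranks is the sum of the ranks of the groups $E^F(\Q)$. Both claims follow.
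\end{proof}

\end{document}
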